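\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal transport meshes on the sphere]{Non-tangling, resolution, and sharp error rates for optimal transport meshes on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optimal transport is used to adapt a mesh on the sphere $\Sn$ without changing its connectivity. We determine what such meshes can achieve, with constants that do not depend on the monitor function. First, filtering and damping the potential of the inverse map guarantees that the straight-sided mesh does not tangle, for arbitrary data and for inexact potentials. Second, the number of cells needed to meet a prescribed sizing function is determined, up to constants, by a linear program. Third, with the best monitor function for each $u\in W^{s,q}$, the worst-case finite element error in $L^p$ has exact order $h^{s-(n-1)(1/q-1/p)}$. A fixed mesh gives $h^{s-n(1/q-1/p)}$ and local refinement gives $h^s$, so optimal transport recovers exactly one of the $n$ dimensions that a fixed mesh loses.
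\end{abstract}

\maketitle

This article concerns meshes on the unit sphere $\Sn$, $n\ge2$, that are generated by optimal transport. Given a probability density $m$, called the monitor function, one computes
\begin{equation}\label{eq:OT}
T=\argmin_{T_\#\mathrm{unif}=m}\int_{\Sn}c(T(\xi),\xi)\,d\xi,\qquad c(x,\xi)=\tfrac12 d(x,\xi)^2,
\end{equation}
where $d$ is the geodesic distance. Each vertex $\xi_i$ of a base mesh of size $h$ is then moved to $T(\xi_i)$, and the vertices are joined by geodesics as before.

This approach was developed in Euclidean space in~\cite{BHR,BW,Delzanno}. It was brought to the sphere in~\cite{MCB,Weller} for use in weather prediction, where fixed connectivity avoids changes of data structure and load balancing. Hamfeldt and Turnquist~\cite{HT} gave the first PDE-based method for~\eqref{eq:OT} that provably converges, and observed that the mesh it produced was free of tangling.

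Much less is known about the mesh than about the map. The usual argument against tangling is that $T$ is injective~\cite{BHR,Weller}. However, an injective map can reverse a straight-sided element, and errors in the gradient of the potential do cause tangling in computations~\cite{Weller}. The discrete guarantee of~\cite{HK} concerns a different, variational method. As for accuracy, the scaling and alignment of transported meshes have been analyzed for linear, radial and axisymmetric features~\cite{BMC,BRW}. Finding the mesh that minimizes the error is posed as Challenge~2 in~\cite{BMC}. We know of no earlier result that says how well the best monitor function performs on a general function.

In this article, we answer three questions about the straight-sided mesh and its cells. \emph{Is the mesh valid?} An explicit post-processing of any potential makes it so, with no restriction on the refinement or the aspect ratio of the elements (Theorem~\ref{thm:tangle}). \emph{What can it resolve?} Cells of diameter at most $\ell(x)$ are attainable if and only if $h\Lambda(\ell)\lesssim1$, where $\Lambda(\ell)$ is the value of a linear program (Theorem~\ref{thm:resolution}). \emph{How accurate can it be?} We find the exact worst-case error over Sobolev balls and give a formula for a potential that attains it (Theorem~\ref{thm:rate}). For example, for $H^2$ functions on $\mathbb{S}^2$ and $N$ linear elements, the maximum error has order $N^{-3/4}$. This lies strictly between the order $N^{-1/2}$ of a fixed mesh and the order $N^{-1}$ of local refinement.

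\section{Background}\label{sec:background}

\subsection{Optimal transport on the sphere}
We write $g$ for the metric, $D^2$ for the covariant Hessian, and $B(x,r)$ for a closed geodesic ball. Points of the base mesh are denoted by $\xi$ and physical points by $x$. To a continuous function $\psi$ we associate
\[
\phi(\xi)=\max_x\{-c(x,\xi)-\psi(x)\},\qquad G(x,\xi)=\psi(x)+\phi(\xi)+c(x,\xi)\ge0 .
\]
We call $(x,\xi)$ a \emph{contact pair} if $G(x,\xi)=0$, and $\psi$ is \emph{$c$-convex} if every $x$ belongs to a contact pair. The function $\phi$ is always $c$-convex. By McCann's theorem~\cite{McCann}, the optimal map from the uniform measure to any probability measure is $T(\xi)=\exp_\xi\nabla\phi(\xi)$ for some $c$-convex $\psi$, and $(T(\xi),\xi)$ is a contact pair for almost every $\xi$. We call $\psi$, which is a function of the physical variable, the \emph{potential}.

Since $\exp_x$ is $1$-Lipschitz, $c(\exp_xv,\exp_x\zeta)\le\frac12|v-\zeta|^2$. Therefore
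\begin{equation}\label{eq:support}
\psi(\exp_xv)\ge\psi(x)-G(x,\exp_x\zeta)+\zeta\cdot v-\tfrac12|v|^2,\qquad|\zeta|\le\pi .
\end{equation}
In particular, a $c$-convex function is $\pi$-Lipschitz and satisfies $(\psi\circ\gamma)''\ge-1$ along unit speed geodesics $\gamma$.

For $|\zeta|<\pi$, let $A(\zeta)$ be the Hessian of $c(\cdot,\exp_x\zeta)$ at $x$. It has eigenvalue $1$ along $\zeta$ and $|\zeta|\cot|\zeta|$ on $\zeta^\perp$. Let $J(\zeta)$ be the differential of $\exp_x$ at $\zeta$, with singular values $1$ and $\sin|\zeta|/|\zeta|$. If $\psi$ is smooth and $|\nabla\psi|<\pi$, the map $\Xi(x)=\exp_x\nabla\psi(x)$ satisfies
\begin{equation}\label{eq:dXi}
d\Xi=J(\nabla\psi)M_\psi,\qquad M_\psi=D^2\psi+A(\nabla\psi).
\end{equation}
This follows by differentiating $\nabla\psi(x)+\nabla_xc(x,\Xi(x))=0$; see~\cite{CMS}.

\subsection{Transported meshes}
The geodesic simplex $[\xi_0,\dots,\xi_n]$ is the radial projection to $\Sn$ of the convex hull of its vertices.

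\begin{hypothesis}[Conditions on the base mesh]\label{hyp:mesh}
The base mesh is a triangulation of $\Sn$ by geodesic simplices $\sigma=[\xi_0,\dots,\xi_n]$ with $\diam\sigma\le h$ and, for a suitable ordering, $\det(\xi_0,\dots,\xi_n)\ge\kappa_0h^n$.
\end{hypothesis}

This hypothesis is in force throughout, so there are $N\asymp h^{-n}$ simplices. Constants, including those implied by $\lesssim$ and $\asymp$, depend only on $n$, $\kappa_0$, and the exponents $k,s,p,q$ introduced below. We always take $h$ smaller than such a constant.

\begin{definition}[Transported mesh]\label{def:mesh}
A \emph{transported mesh} assigns a point $x_i$ to each vertex $\xi_i$ so that all $(x_i,\xi_i)$ are contact pairs of one $c$-convex function. Its \emph{elements} are the simplices $K_\sigma=[x_0,\dots,x_n]$. It is \emph{untangled} if $\det(x_0,\dots,x_n)>0$ for every $\sigma$ and the simplexwise map
\[
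F:\ \frac{\sum t_j\xi_j}{|\sum t_j\xi_j|}\longmapsto\frac{\sum t_jx_j}{|\sum t_jx_j|},\qquad t_j\ge0,\quad\sum t_j=1,
\]
is a homeomorphism of $\Sn$.
\end{definition}

A planar example shows why injectivity of $T$ is not enough. The map equal to $(z_1,z_2)$ for $z_2\ge0$ and to $(z_1,z_2/4)$ for $z_2\le0$ is bi-Lipschitz and is the gradient of a convex function. It reverses the triangle with vertices $(-h,-h)$, $(-h/2,0)$, $(h,h)$ for every $h$.

\subsection{Finite element approximation}\label{sec:FE}
Following~\cite{ANS}, a \emph{polynomial} on an element is the restriction of a homogeneous polynomial of degree $k\ge1$ on $\R^{n+1}$. In a gnomonic chart $z\mapsto(z,1)/\sqrt{1+|z|^2}$, geodesics are straight lines. Polynomials are then $(1+|z|^2)^{-k/2}$ times ordinary polynomials of degree at most $k$.

The interpolant $Iu$ is obtained by extending $u$ homogeneously of degree $k$ and applying Lagrange interpolation on each flat simplex $\operatorname{conv}(x_0,\dots,x_n)$. It is continuous on an untangled mesh. By affine invariance, $\norm{Iu}_{L^\infty(K)}\lesssim\norm{u}_{L^\infty(K)}$ on elements $K$ of diameter at most $1$, whatever their shape. Fix an integer $s$ and exponents $p,q$ with
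\begin{equation}\label{eq:exponents}
1\le q\le p\le\infty,\qquad q<\infty,\qquad\frac nq<s\le k+1,\qquad\alpha=\frac1q-\frac1p .
\end{equation}
The Bramble--Hilbert lemma and the Sobolev embedding, applied on a ball in a gnomonic chart, give
\begin{equation}\label{eq:BH}
\norm{u-Iu}_{L^\infty(K)}\lesssim r^{s-n/q}\norm{u}_{W^{s,q}(B(x,r))}\quad\text{if }K\subset B(x,r),\ r\le\tfrac12 .
\end{equation}

Two classical rates serve as benchmarks. On the base mesh, the worst $L^p$ error over the unit ball of $W^{s,q}$ has order $h^{s-n\alpha}$. Adaptive refinement with the same number of elements gives $h^s$~\cite{BDDP,BS}.

\section{Formulation of the Mesh Design Problem}\label{sec:formulation}

\subsection{Admissible potentials}
We will design the potential directly and read off the monitor function from it.

\begin{definition}[Admissible potential]
A smooth function $\psi$ is \emph{admissible} if $|\nabla\psi|<\pi$ and $M_\psi>0$ everywhere.
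\end{definition}

\begin{lemma}[Admissible potentials give optimal maps]\label{lem:admissible}
If $\psi$ is admissible, then it is $c$-convex and $\Xi$ is an orientation preserving diffeomorphism. The map $T=\Xi^{-1}$ solves~\eqref{eq:OT} for the smooth positive monitor function $m=\det d\Xi/|\Sn|$.
\end{lemma}
\begin{proof}
By~\eqref{eq:dXi}, $\Xi$ is a local diffeomorphism. It is a diffeomorphism because $\Sn$ is compact and simply connected, and it is homotopic to the identity through $\exp(t\nabla\psi)$. Fix $\xi$. The function $\psi+c(\cdot,\xi)$ has no minimum at $-\xi$, from which $c$ decreases with slope $\pi$ in every direction. A minimizer $x$ is therefore a critical point, which means $\Xi(x)=\xi$. Thus $G(T(\xi),\xi)=0$ for all $\xi$. Hence $\psi$ is $c$-convex, and $T$ is optimal since $G\ge0$.
\end{proof}

A related criterion on general manifolds is given in~\cite{Glaudo}. Conversely, Loeper~\cite{Loeper} proved that optimal maps between smooth positive densities on $\Sn$ have smooth potentials. Applying this in both directions shows that every smooth positive monitor function comes from an admissible potential.

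The matrices $A$ and $J$ degenerate at antipodal pairs, which we control as follows.

\begin{lemma}[Nearly antipodal pairs]\label{lem:antipodal}
Let $(x,\xi)$ and $(x',\xi')$ be contact pairs, with $t=\pi-d(x,\xi)$ and $t'=\pi-d(x',\xi')$. Then
\[
d(x,x')\,d(\xi,\xi')\lesssim t,\qquad d(x,x')\le2\max\{t,t'\}.
\]
\end{lemma}
\begin{proof}
Put $a=d(x,x')$ and $b=d(\xi,\xi')$. From $G\ge0$ we have
\[
d(x,\xi)^2+d(x',\xi')^2\le d(x',\xi)^2+d(x,\xi')^2 .
\]
Since $d(\xi,-x)=t$, the distances $d(x',\xi)$ and $d(x,\xi')$ are within $t$ of $\pi-a$ and $\pi-b$, respectively. Also $d(x',\xi')\ge|d(x,\xi')-a|$. Hence $\pi^2+(\pi-a-b)^2\le(\pi-a)^2+(\pi-b)^2+\bO(t)$, that is, $ab\lesssim t$. Next let $\bar t=\max\{t,t'\}$. Both distances on the left of the display are at least $\pi-\bar t$, and both on the right are at most $\pi-a+\bar t$. So $a\le2\bar t$.
\end{proof}

\subsection{Variational formulation of resolution}
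A monitor function prescribes the volumes of cells. The error bound~\eqref{eq:BH} depends on their diameters.

\begin{definition}[Resolution]\label{def:resolve}
The map $T$ \emph{resolves} a positive function $\ell$ if $\diam T(\sigma)\le\ell(x)$ for every base simplex $\sigma$ and every $x\in T(\sigma)$. A \emph{sizing function} is a positive $\frac14$-Lipschitz function on $\Sn$.
\end{definition}

We measure the difficulty of a sizing function by
\begin{equation}\label{eq:Lambda}
\Lambda(\ell)=\inf\left\{\Lambda\in\R:\ D^2\psi+\Lambda g\ge\ell^{-1}g\ \text{ for some }\psi\in C^\infty(\Sn)\right\}.
\end{equation}
This is an additive eigenvalue problem for the smallest eigenvalue of the Hessian, an operator for which monotone schemes are known in the Euclidean setting~\cite{Froese}.

Call a probability measure $V$ on the unit tangent bundle \emph{balanced} if
\[
\int D^2\psi(x)(e,e)\,dV(x,e)=0\quad\text{for all }\psi\in C^\infty(\Sn).
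\]
Examples are the uniform measure on the bundle, and normalized arclength on a great circle with $e$ its tangent. The following duality is of a type familiar in ergodic control~\cite{Stockbridge}.

\begin{lemma}[Dual linear program]\label{lem:dual}
$\Lambda(\ell)=\max\left\{\int\ell^{-1}\,dV:\ V\text{ balanced}\right\}>0$.
\end{lemma}
\begin{proof}
We have $\Lambda(\ell)=\inf_\psi\max_V\int(\ell^{-1}-D^2\psi(e,e))\,dV$, where $V$ ranges over the weakly compact convex set of all probability measures. The minimax theorem exchanges the two operations. The infimum over $\psi$ is $-\infty$ unless $V$ is balanced.
\end{proof}

\subsection{Filtering the potential}
For $0<\delta\le1$, let $k_\delta$ be the probability density on $SO(n+1)$ proportional to $\exp\big(-\sqrt{1+\norm{R-\mathrm{Id}}^2/\delta^2}\,\big)$. Here we use Haar measure and the Frobenius norm. Define
\begin{equation}\label{eq:filter}
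f^\delta(x)=\int f(Rx)\,k_\delta(R)\,dR .
\end{equation}
This is a smooth function. The filter commutes with rotations, so it is diagonal in spherical harmonics. Since $\{\norm{R-\mathrm{Id}}\le t\}$ has measure $\asymp t^{n(n+1)/2}$ for $t\le1$,
\begin{equation}\label{eq:kernel}
\int\norm{R-\mathrm{Id}}k_\delta\,dR\lesssim\delta,\qquad\int_{\norm{R-\mathrm{Id}}\le t}k_\delta\,dR\gtrsim(t/\delta)^{n(n+1)/2}\quad(t\le\delta).
\end{equation}
We also note that $d(Rx,x)\le2\norm{R-\mathrm{Id}}$. The exponential tails of the kernel produce the following property.

\begin{definition}[Harnack condition]
Let $\delta:\Sn\to(0,1]$ be $1$-Lipschitz. A smooth $\psi$ satisfies the \emph{Harnack condition at scale $\delta$} if for all $x$ and all $e,v\in T_x\Sn$,
\begin{equation}\label{eq:harnack}
\left|(\nabla_vD^2\psi)(e,e)\right|\le\frac{2|v|}{\delta(x)}\left(D^2\psi(e,e)+|e|^2\right).
\end{equation}
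\end{definition}

\begin{lemma}[The filter gives the Harnack condition]\label{lem:harnack}
Let $f$ be continuous, with $(f\circ\gamma)''\ge-1$ along unit speed geodesics. Then $f^\delta$ satisfies the Harnack condition at the constant scale $\delta$.
\end{lemma}
\begin{proof}
For unit $e$, put $Q_t[f](x,e)=1+t^{-2}\big(f(\exp_xte)+f(\exp_x(-te))-2f(x)\big)$, which is non-negative. For any rotation $R_0$,
\[
Q_t[f^\delta](R_0x,R_0e)=\int Q_t[f](Rx,Re)\,k_\delta(RR_0^{-1})\,dR,
\]
and $k_\delta(RR_0^{-1})\le\exp(\norm{R_0-\mathrm{Id}}/\delta)k_\delta(R)$. Letting $t\to0$, we find that $Q(x,e)=D^2f^\delta(e,e)+1$ satisfies
\[
Q(R_0x,R_0e)\le\exp(\norm{R_0-\mathrm{Id}}/\delta)\,Q(x,e).
\]
Let $R_0$ be the rotation through an angle $a$ in the plane of $x$ and a unit tangent vector $v$. It realizes parallel transport along $\exp_x(av)$, and $\norm{R_0-\mathrm{Id}}\le\sqrt2|a|$. Letting $a\to0$ from both sides gives~\eqref{eq:harnack}.
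\end{proof}

A $c$-convex $\psi$ is twice differentiable almost everywhere. At such a point $x$, some function $\psi+c(\cdot,\xi)$ has a minimum. This forces $\xi\ne-x$, $|\nabla\psi|<\pi$, and $M_\psi\ge0$. The next lemma therefore always applies with $\kappa=\tau=0$. It rests on the non-negative cross-curvature of the sphere~\cite{KM}, used as in~\cite{FKM}.

\begin{lemma}[The filter preserves ellipticity]\label{lem:elliptic}
Let $\psi$ be $c$-convex, with $|\nabla\psi|\le\pi-\tau$ and $M_\psi\ge\kappa g$ almost everywhere, where $\kappa,\tau\ge0$. For $0\le\theta<1$, the function $\tilde\psi=(1-\theta)\psi^\delta$ satisfies
\[
|\nabla\tilde\psi|\le(1-\theta)(\pi-\tau),\qquad M_{\tilde\psi}\ge\big((1-\theta)\kappa+\theta\big)g .
\]
\end{lemma}
\begin{proof}
The first bound follows from $\nabla\psi^\delta(x)=\int R^{-1}\nabla\psi(Rx)k_\delta\,dR$. The partial fraction expansion of the cotangent gives
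\[
A(\zeta)(e,e)=|e|^2-\sum_{j\ge1}\frac{2|\zeta\wedge e|^2}{j^2\pi^2-|\zeta|^2}.
\]
Each fraction is the squared norm of a linear function divided by a positive concave function, so it is convex. Thus $A(\zeta)(e,e)$ is concave on $|\zeta|<\pi$. Jensen's inequality gives
\[
A(\nabla\tilde\psi(x))(e,e)\ge\theta|e|^2+(1-\theta)\int A(\nabla\psi(Rx))(Re,Re)\,k_\delta\,dR .
\]
Fatou's lemma applied to $Q_t[\psi]\ge0$ gives
\[
D^2\tilde\psi(x)(e,e)\ge(1-\theta)\int D^2\psi(Rx)(Re,Re)\,k_\delta\,dR .
\]
Both integrals are finite, since $-D^2\psi\le A(\nabla\psi)\le g$. Adding the two inequalities proves the lemma.
\end{proof}

\section{Non-Tangling}\label{sec:tangle}

We can now show that filtering and damping turn any potential into a valid mesh.

\begin{theorem}[Non-tangling]\label{thm:tangle}
There is a constant $C$ with the following property. Let $\psi$ be $c$-convex and $\tilde\psi=(1-\theta)\psi^\delta$. Suppose that either
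\begin{enumerate}
\item[(a)] $Ch^{1/6}\le\theta=\delta\le\frac12$; or
\item[(b)] $\psi$ is admissible, its map $T$ is $L$-Lipschitz, $\theta=0$, and $CL^6h\le\delta\le1$.
\end{enumerate}
Then $\tilde\psi$ is admissible and its transported mesh is untangled. Moreover, let $T_*$ be the optimal map from the uniform measure to any probability measure, with potential $\psi_*$. Then the map $\tilde T$ of $\tilde\psi$ satisfies
\begin{equation}\label{eq:L2}
\int_{\Sn}d(\tilde T,T_*)^2\,d\xi\lesssim\norm{\psi-\psi_*}_\infty+\theta+\delta .
\end{equation}
\end{theorem}

Part (a) assumes nothing about the data. In part (b), $L$ bounds only the coarsening of the mesh. Refinement and anisotropy are unrestricted, and a filter of width $\bO(h)$ suffices.

The idea is easiest to see in the plane, where $\Xi=\nabla\Psi$ with $\Psi$ convex. A physical edge $e$ has $|D^2\Psi\,e|\lesssim h$, and its image under $\Xi$ bends by $D^3\Psi(e,e,\cdot)$. Third derivatives are symmetric, so this is the gradient of the non-negative scalar $D^2\Psi(e,e)\lesssim h|e|$. After filtering, it is $\lesssim h|e|/\delta$. Edges much shorter than $\delta$ therefore pull back to nearly straight curves, however thin the elements are.

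\subsection{A criterion for non-tangling}
For a tangent vector $e$, write $\omega(e)=|e|+|D^2\psi\,e|$. Let $E_x=\{e\in T_x\Sn:|d\Xi\,e|\le2h\}$.

\begin{lemma}[Criterion]\label{lem:criterion}
There is $\epsilon_0>0$ with the following property. Let $\psi$ be admissible and satisfy the Harnack condition at scale $\delta$. Suppose that
\begin{equation}\label{eq:criterion}
|e|\le\frac{\delta(x)}2,\qquad\omega(e)\left(\frac{|e|}{\delta(x)}+\omega(e)\right)\le\epsilon_0h\qquad\text{for all }x\in\Sn,\ e\in E_x .
\end{equation}
Then the transported mesh is untangled, and $T(\sigma)\subset\exp_{x_0}E_{x_0}$ for every $\sigma$.
\end{lemma}
\begin{proof}
\emph{Step 1: geodesics pull back to nearly straight curves.} Fix $\sigma$ and $e\in E_{x_0}$. Put $\delta_0=\delta(x_0)$, $\gamma(t)=\exp_{x_0}te$, and $\zeta(t)=\nabla\psi(\gamma(t))$ for $0\le t\le1$. Then $\delta\ge\delta_0/2$ on $\gamma$. With primes denoting covariant derivatives, $\zeta'=D^2\psi\,\gamma'$. By the Ricci identity, $\zeta''\cdot v=(\nabla_{\gamma'}D^2\psi)(\gamma',v)$ differs from $(\nabla_vD^2\psi)(\gamma',\gamma')$ by at most $\pi|e|^2|v|$. So~\eqref{eq:harnack} gives
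\[
|\zeta''|\le\frac{8|e|}{\delta_0}\left(|\zeta'|+|e|\right).
\]
By Gronwall's inequality, $|\zeta'|+|e|\lesssim\omega(e)$. Now $\Xi(\gamma)=\cos|\zeta|\,\gamma+(\sin|\zeta|/|\zeta|)\zeta$ is a smooth function of $(\gamma,\zeta)$ with values in $\R^{n+1}$. Its second derivative in $t$ is therefore $\lesssim|\zeta''|+(|\zeta'|+|e|)^2\lesssim\epsilon_0h$. Hence
\begin{equation}\label{eq:straight}
\left|\Xi(\exp_{x_0}e)-\xi_0-d\Xi(x_0)e\right|\lesssim\epsilon_0h,\qquad e\in E_{x_0}.
\end{equation}

\emph{Step 2: each element is positively oriented.} Let $\Pi$ be the orthogonal projection onto $T_{\xi_0}\Sn$. On the ball $|v|\le2h$ of that space, define $\Theta(v)=\Pi\,\Xi(\exp_{x_0}(d\Xi(x_0)^{-1}v))$. Then $|\Theta(v)-v|\lesssim\epsilon_0h$. If $\xi\in\sigma$, then $|\Pi\xi|\le h$, so $v\mapsto\Pi\xi+v-\Theta(v)$ maps the ball into itself when $\epsilon_0$ is small. Brouwer's theorem gives $v$ with $\Theta(v)=\Pi\xi$. The projection $\Pi$ is injective on the hemisphere about $\xi_0$, and~\eqref{eq:straight} keeps us in that hemisphere. Therefore
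\[
T(\xi)=\exp_{x_0}e\quad\text{with}\quad e\in E_{x_0},\quad|d\Xi\,e-\Pi\xi|\lesssim\epsilon_0h .
\]
Let $e_j$ correspond to the vertex $\xi_j$. For small $\epsilon_0$,
\[
\det(\xi_0,d\Xi\,e_1,\dots,d\Xi\,e_n)\ge\kappa_0h^n-\bO(\epsilon_0h^n)>0 .
\]
Since $\Xi$ preserves orientation, $\det(x_0,e_1,\dots,e_n)>0$. The determinant $\det(x_0,\dots,x_n)$ is a positive multiple of this.

\emph{Step 3: global injectivity.} Both $F$ and $T$ map $\sigma$ into $B(x_0,\frac12)$. They are never antipodal, so they are homotopic and $\deg F=1$. The map $F$ is finite-to-one and is an orientation preserving embedding on each simplex. Counting the preimages of a generic nearby value shows that its local degree is at least $1$ at every point. The local degrees over each value sum to $1$, so $F$ is a continuous bijection of $\Sn$.
\end{proof}

The following special case will be used in all of our later constructions.

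\begin{corollary}[Small potentials]\label{cor:small}
There is a constant $C_0\ge1$ with the following property. Let $\psi$ be smooth with $D^2\psi\ge-g/8$, and let $\lambda(x)\ge\frac78$ be the smallest eigenvalue of $D^2\psi+g$. Then $\psi$ is admissible, and $\omega(e)\lesssim h$ on $E_x$. Furthermore:
\begin{enumerate}
\item[(a)] If $\ell$ is $1$-Lipschitz and $\lambda\ell\ge4h$, then $T$ resolves $\ell$.
\item[(b)] If $\psi$ satisfies the Harnack condition at a scale $\delta$ with $\lambda\delta\ge C_0h$, then the mesh is untangled.
\end{enumerate}
\end{corollary}
\begin{proof}
A $2\pi$-periodic function with second derivative at least $-\frac18$ has slope at most $\pi/8$. Hence $|\nabla\psi|\le\pi/8$, so $0.9g\le A\le g$ and the singular values of $J$ exceed $0.9$. It follows that $\psi$ is admissible, $|d\Xi\,e|\ge\lambda|e|/2$, and $\omega(e)\lesssim|d\Xi\,e|$.

In (a), this gives $|dT|\le(\ell\circ T)/(2h)$. Along a geodesic in $\sigma$, the function $\ell\circ T$ therefore changes by a factor of at most $\exp(1/2)<2$. So $\diam T(\sigma)\le\ell(x)$ for each $x\in T(\sigma)$. In (b), $|e|/\delta(x)\le4/C_0$ on $E_x$, so~\eqref{eq:criterion} holds for large $C_0$ and small $h$.
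\end{proof}

\subsection{Proof of Theorem~\ref{thm:tangle}}
Suppose that $M_{\tilde\psi}\ge\kappa g$ and $|\nabla\tilde\psi|\le\pi-\tau$ with $\kappa,\tau\in(0,1]$. Then $|A|+|J^{-1}|\lesssim1/\tau$. For the potential $\tilde\psi$ and $e\in E_x$, formula~\eqref{eq:dXi} gives
\[
|M_{\tilde\psi}e|\lesssim\frac h\tau,\qquad|e|\lesssim\frac h{\kappa\tau},\qquad\omega(e)\lesssim\frac h{\kappa\tau^2}.
\]
By Lemmas~\ref{lem:harnack} and~\ref{lem:criterion}, the mesh is untangled once $h$ is at most a small multiple of $\kappa^2\tau^3\min\{\delta,\tau\}$.

In case (a), Lemma~\ref{lem:elliptic} allows $\kappa=\tau=\theta$, and the condition holds. In case (b), $L\ge1$ and $|d\Xi\,e|\ge|e|/L$. Since $|J|\le1$, this gives $M_\psi\ge g/L$. Given $x$, choose $x'$ with $d(x,x')=1$. Then $d(\Xi(x),\Xi(x'))\ge1/L$, and Lemma~\ref{lem:antipodal} gives $\pi-|\nabla\psi(x)|\gtrsim1/L$. By Lemma~\ref{lem:elliptic} we may take $\kappa,\tau\asymp1/L$, and the condition holds again.

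To prove~\eqref{eq:L2}, we integrate by parts, as is usual in stability estimates (compare~\cite{Berman}). By~\eqref{eq:kernel}, after adding a constant to $\tilde\psi$,
\[
\Vert\tilde\phi-\phi_*\Vert_\infty\le\Vert\tilde\psi-\psi_*\Vert_\infty\lesssim\norm{\psi-\psi_*}_\infty+\theta+\delta .
\]
Both $\Delta\tilde\phi+n$ and $\Delta\phi_*+n$ are non-negative measures of mass $n|\Sn|$. Since $\exp_\xi$ is $1$-Lipschitz,
\[
\int d(\tilde T,T_*)^2\le\int|\nabla\tilde\phi-\nabla\phi_*|^2\le2n|\Sn|\,\Vert\tilde\phi-\phi_*\Vert_\infty .
\]
This completes the proof. \qed

\begin{remark}
Suppose that a scheme produces grid values $\phi^h$ that converge uniformly to $\phi_*$, as that of~\cite{HT} does. Put $\psi(x)=\max_i\{-c(x,\xi_i)-\phi^h(\xi_i)\}$. This function is $c$-convex and converges uniformly to $\psi_*$. Theorem~\ref{thm:tangle}(a) with $\theta=\delta=Ch^{1/6}$ then gives untangled meshes whose maps converge to $T_*$ in $L^2$. No estimate on the discrete gradient is needed.
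\end{remark}

\section{Resolution}\label{sec:resolution}

We next characterize the sizing functions that optimal transport can meet.

\begin{theorem}[Resolution]\label{thm:resolution}
There is a constant $C$ such that the following hold for every sizing function $\ell$.
\begin{enumerate}
\item[(a)] If the optimal map of some smooth positive monitor function resolves $\ell$, then $h\Lambda(\ell)\le C$.
\item[(b)] If $h\Lambda(\ell)\le1/C$, then there is such a monitor function.
\item[(c)] If $h\Lambda(\ell)\le1/C$, and $\ell(y)\le2\ell(x)$ whenever $d(x,y)\le h$, then there is such a monitor function whose mesh is also untangled.
\end{enumerate}
\end{theorem}

Thus a fine sizing function requires $N\asymp\Lambda(\ell)^n$ cells, whereas counting volume would suggest $\int\ell^{-n}$.

\subsection{Sufficiency}
\begin{proof}[Proof of Theorem~\ref{thm:resolution}(b) and (c)]
Write $\Lambda=\Lambda(\ell)$. Choose $\psi_0$ with $D^2\psi_0+2\Lambda g\ge g/\ell$, and put $\psi=\psi_0/(16\Lambda)$. Then
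\[
D^2\psi+\frac g8\ge\frac g{16\Lambda\ell},
\]
and (b) follows from Corollary~\ref{cor:small}(a).

For (c), use $\psi^\delta$ with $\delta=2C_0h$. It satisfies the same inequality with $1/\ell$ replaced by $(1/\ell)^\delta$. By~\eqref{eq:kernel} with $t=h/2$ and the hypothesis on $\ell$, we have $(1/\ell)^\delta\gtrsim1/\ell$. Lemma~\ref{lem:harnack} and both parts of Corollary~\ref{cor:small} now apply.
\end{proof}

\subsection{Necessity}
Resolution constrains $T$ only at the scale of the mesh, while~\eqref{eq:Lambda} is a pointwise condition. We pass from one to the other by smoothing in the Legendre variable.

\begin{proof}[Proof of Theorem~\ref{thm:resolution}(a)]
Let $\psi$ be the admissible potential of $T$. The barycentric coordinates $t_j$ of the base mesh, extended by zero, have Lipschitz constants $\lesssim1/h$. At every point one of them is at least $1/(n+1)$. Hence there is $c_0>0$ such that two points within distance $c_0h$ lie in simplices with a common vertex. Since $\ell$ is $\frac14$-Lipschitz,
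\begin{equation}\label{eq:modulus}
d(\xi,\xi')\le c_0h\quad\Longrightarrow\quad d(T\xi,T\xi')\le\tfrac94\ell(T\xi).
\end{equation}

Work in normal coordinates on a ball $|z|\le4\rho$. Here $\rho$ is a constant so small that Euclidean and geodesic distances agree within a factor $1.1$. We have $|\nabla\psi|\le\pi$ and $D^2\psi\ge-g$. So for a suitable constant $C_1$, the function $\Psi=\psi+C_1|z|^2$ has coordinate Hessian at least the identity. Put
\[
\Phi(P)=\max_{|z|\le4\rho}\{P\cdot z-\Psi(z)\},\qquad P\in\R^n .
\]
The maximizer $Z(P)=\nabla\Phi(P)$ is $1$-Lipschitz. Where it is an interior point, $P=\nabla\Psi(Z(P))$ is bounded and $dZ$ is positive definite. At such $P$, the point $\Xi(Z(P))$ is a smooth function of the pair $(Z(P),P)$, and this function does not depend on $\psi$. By~\eqref{eq:modulus}, there is therefore $c_1>0$ such that
\begin{equation}\label{eq:Zmodulus}
|Z(P)|\le3\rho,\ \ |P'-P|\le c_1h\quad\Longrightarrow\quad|Z(P')-Z(P)|\le\tfrac52\ell(Z(P)).
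\end{equation}

Let $\Phi_h=\Phi*\eta$, where $\eta\ge0$ is a standard mollifier of radius $c_1h$. Given $|z|<2\rho$, the function $\Phi_h(P)-P\cdot z$ is coercive, so $\nabla\Phi_h(P)=z$ for some $P$. Then $|Z(P)-z|\le c_1h$, and~\eqref{eq:Zmodulus} applies. Averaging it gives $|z-Z(P)|\le\frac52\ell(Z(P))$, and hence $\ell(z)\ge\frac14\ell(Z(P))$. The Hessian of $\Phi_h$ at $P$ is
\[
(dZ*\eta)(P)=\int\big(Z(P-v)-Z(P)\big)\otimes\nabla\eta(v)\,dv .
\]
It is positive definite and has norm $\lesssim\ell(z)/h$. The Legendre transform $\Psi_h$ of $\Phi_h$ is therefore smooth on $|z|<2\rho$. Its gradient $P$ is bounded, and the eigenvalues of its Hessian are $\gtrsim h/\ell(z)$.

Subtract a constant so that $\Psi_h(0)=0$. Let $\chi\ge0$ be a fixed cutoff supported in $|z|<2\rho$ and equal to $1$ on $|z|\le\rho$. All terms involving derivatives of $\chi$ or Christoffel symbols are bounded, so
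\[
D^2(\chi\Psi_h)\ge\left(\frac{\chi h}{C\ell}-C\right)g\quad\text{on }\Sn .
\]
Summing over a fixed finite cover by balls of radius $\rho$ and rescaling gives a competitor in~\eqref{eq:Lambda} with $\Lambda\lesssim1/h$.
\end{proof}

\section{Convergence Rates}\label{sec:rates}

We now find the accuracy of the best transported mesh. The exponents are as in~\eqref{eq:exponents}.

\begin{theorem}[Sharp rate]\label{thm:rate}
\leavevmode
\begin{enumerate}
\item[(a)] For every $u\in W^{s,q}(\Sn)$, there is a smooth positive monitor function whose mesh is untangled and satisfies
\[
\norm{u-Iu}_{L^p}\lesssim h^{s-(n-1)\alpha}\norm{u}_{W^{s,q}} .
\]
\item[(b)] For every $h$, there is a smooth $u$ with $\norm{u}_{W^{s,q}}=1$ such that
\[
\norm{u-v}_{L^p}\gtrsim h^{s-(n-1)\alpha}
\]
for every untangled transported mesh and every piecewise polynomial $v$ on it, continuous or not. A single $u\in W^{s,q}$ serves for all $h$ if the right side is divided by $|\log h|^2$.
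\end{enumerate}
\end{theorem}

The lower bound allows elements of any shape, so it accounts for all the benefits of anisotropy and alignment.

\subsection{Construction of the potential}
Fix $\beta\in(0,1]$ with $\beta\alpha\le s-n\alpha$. Let $\mu$ be an absolutely continuous probability measure and $0<H\le\frac14$. As in~\cite{BS}, we choose the local length scale by a stopping rule:
\[
\ell(x)=\min\Big\{H,\ \inf\{r>0:\ (r/H)^\beta\mu(B(x,r))\ge H\}\Big\}.
\]
Then $\ell$ is $1$-Lipschitz, $\ell\ge H^{1+1/\beta}$, and
\begin{equation}\label{eq:stopping}
\mu(B(x,\ell(x)))\le H\,(H/\ell(x))^\beta,\quad\text{with equality if }\ell(x)<H .
\end{equation}
Fix a smooth $\chi\ge0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $|x-y|$ the distance in $\R^{n+1}$ and $r_y(x)=\sqrt{|x-y|^2+\ell(y)^2}$, define
\begin{align*}
f(x)&=\int\sqrt{|x-y|^2+H^2}\,d\mu(y),\\
b(x)&=H^{-\beta}\int\chi\left(\frac{|x-y|}H\right)r_y(x)^{1+\beta}\,d\mu(y).
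\end{align*}
The cones in $f$ draw vertices from the whole sphere, and $b$ grades the mesh below the scale $H$. Convex potentials with comparable Hessian eigenvalues, such as $|x-y|^{1+\beta}$, were studied in~\cite{KovMal}.

\begin{lemma}[Adapted potential]\label{lem:adapted}
There are constants $C_2\ge1$ and $c_2\in(0,1]$, independent of $\mu$ and $H$, such that $\psi=(b+C_2f^H)/(8C_2)$ satisfies $D^2\psi\ge-g/8$, $\lambda\ge c_2H/\ell$, and the Harnack condition at scale $c_2\ell$.
\end{lemma}
\begin{proof}
The covariant Hessian of a function restricted from $\R^{n+1}$ is its ambient Hessian minus its radial derivative times $g$. Its third covariant derivative is controlled by its ambient derivatives of orders one to three. We also use $|x-y|\le d(x,y)\le2|x-y|$.

The integrand of $f$ has gradient of length at most $1$ and ambient Hessian at least $H^2(|x-y|^2+H^2)^{-3/2}$. Hence $D^2f+g\gtrsim H^{-1}\mu(B(x,5H))g$. By~\eqref{eq:kernel} with $t=H/2$,
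\begin{equation}\label{eq:coarse}
Q:=D^2f^H+g\gtrsim H^{-1}\mu(B(x,4H))\,g .
\end{equation}
By Lemma~\ref{lem:harnack}, $f^H$ satisfies the Harnack condition at scale $H\ge\ell$.

On the support of the integrand of $b$, we have $\ell(x)/3\le r_y\le3H$. For $j\le3$, the ambient derivatives of order $j$ of $H^{-\beta}\chi r_y^{1+\beta}$ are $\lesssim H^{-\beta}r_y^{1+\beta-j}$. Where $|x-y|\le H$, its ambient Hessian is at least $\beta H^{-\beta}r_y^{\beta-1}$. Where $H\le|x-y|\le2H$, both the Hessian and this last quantity are $\bO(1/H)$. Put
\[
w(x)=H^{-\beta}\int_{|x-y|\le2H}r_y(x)^{\beta-1}\,d\mu(y).
\]
These bounds give
\[
D^2b\ge\left(\beta w-CH^{-1}\mu(B(x,4H))\right)g,\qquad|\nabla D^2b|\lesssim w/\ell .
\]
By~\eqref{eq:coarse}, for large $C_2$ we have
\[
8C_2\left(D^2\psi+g/8\right)=D^2b+C_2Q\ge\beta wg+Q\ge0 .
\]
Consequently,
\[
|(\nabla_vD^2\psi)(e,e)|\lesssim\frac{|v|}\ell\left(w|e|^2+Q(e,e)\right)\lesssim\frac{|v|}\ell\left(D^2\psi(e,e)+|e|^2\right),
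\]
which is the Harnack condition.

It remains to bound $\lambda$. If $\ell(x)=H$, we use $\lambda\ge\frac78$. Otherwise equality holds in~\eqref{eq:stopping}. Since $r_y(x)\le3\ell(x)$ for $y\in B(x,\ell(x))$, we get $\lambda\gtrsim w\ge H/(3\ell)$.
\end{proof}

\subsection{Upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
Normalize $u$ so that $d\mu=\sum_{j\le s}|\nabla^ju|^q\,dx$ is a probability measure. Apply Lemma~\ref{lem:adapted} with $H$ a large constant multiple of $h$. By Corollary~\ref{cor:small} and Lemma~\ref{lem:admissible}, $T$ is the optimal map of a smooth positive monitor function, its mesh is untangled, and it resolves $\ell/8$. An element $K$ lies in $B(x_0,\ell(x_0)/8)$, and hence in $B(x,\ell(x)/2)$ for each $x\in K$.

Write $\mu_x=\mu(B(x,\ell(x)/2))$. By~\eqref{eq:BH}, \eqref{eq:stopping}, and the choice of $\beta$,
\begin{align*}
|u-Iu|(x)&\lesssim\ell^{s-n\alpha}\mu_x^\alpha\,(\ell^{-n}\mu_x)^{1/p}\\
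&\le\ell^{s-n\alpha-\beta\alpha}H^{\alpha+\beta\alpha}(\ell^{-n}\mu_x)^{1/p}\le H^{s-(n-1)\alpha}(\ell^{-n}\mu_x)^{1/p}.
\end{align*}
This settles $p=\infty$. If $y\in B(x,\ell(x)/2)$, then $\frac23\ell(y)\le\ell(x)\le2\ell(y)$. Fubini's theorem therefore gives $\int\ell(x)^{-n}\mu_x\,dx\lesssim1$, which settles $p<\infty$.
\end{proof}

\subsection{Lower bound}
Along a great circle $\gamma$, the distribution $\nu_\gamma=(\psi\circ\gamma)''+1$ is a non-negative measure of total mass $2\pi$. We show that every short element met by $\gamma$ requires mass of order $h$ nearby. Fix $\tau=1/100$, and call a vertex \emph{exceptional} if $d(x_i,\xi_i)>\pi-\tau$.

\begin{lemma}[Cost of a short element]\label{lem:short}
There are constants $c_3,C_3>0$ with the following property. Let $K$ be an element of a transported mesh, with no exceptional vertex and $\diam K\le r\le h$. If $\gamma$ is a unit speed great circle with $\gamma(0)\in K$, then $\nu_\gamma([-C_3r,C_3r])\ge c_3h$.
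\end{lemma}
\begin{proof}
Let $K=K_\sigma$, $x=\gamma(0)$, and $e=\gamma'(0)$. On $K\times\sigma$ we have $d\le\pi-\tau/2$, so the derivatives of $c$ are bounded there. For any two vertices,
\begin{align*}
G(x_i,\xi_j)&\le G(x_i,\xi_j)+G(x_j,\xi_i)\\
&=c(x_i,\xi_j)+c(x_j,\xi_i)-c(x_i,\xi_i)-c(x_j,\xi_j)\lesssim rh .
\end{align*}
The second derivative of $G(\cdot,\xi_j)$ along unit speed geodesics in $K$ is bounded below. The point $x$ is reached from the vertices by $n$ successive geodesic interpolations. Hence $G(x,\xi_j)\lesssim rh+r^2\lesssim rh$ for every $j$.

Put $\zeta_j=\exp_x^{-1}\xi_j$. Then $\zeta_j-\zeta_0=J(\zeta_0)^{-1}\Pi\xi_j+\bO(h^2)$, with $\Pi$ the projection onto $T_{\xi_0}\Sn$. By Hypothesis~\ref{hyp:mesh}, the matrix $(\Pi\xi_1,\dots,\Pi\xi_n)$ has smallest singular value $\gtrsim h$. The singular values of $J^{-1}$ are at least $1$. So $(\zeta_i-\zeta_j)\cdot e\ge2c_3h$ for some $i,j$ and a constant $c_3>0$.

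Adding~\eqref{eq:support} for $(\zeta,v)=(\zeta_i,te)$ and $(\zeta_j,-te)$ gives
\[
\psi(\gamma(t))+\psi(\gamma(-t))-2\psi(\gamma(0))+t^2\ge2c_3ht-Crh .
\]
The left side equals $\int(t-|t'|)_+\,d\nu_\gamma(t')$, which is at most $t\,\nu_\gamma([-t,t])$. We take $t=Cr/c_3$.
\end{proof}

Long elements, on the other hand, cannot approximate a small bump. We write $B_r(y)$ for a closed Euclidean ball.

\begin{lemma}[Error on a long element]\label{lem:long}
Let $K'\subset B_{10r}(y)$ be a compact convex set that meets the boundary of this ball. Suppose that $u=1$ on $B_r(y)$ and $u=0$ on $B_{10r}(y)\setminus B_{2r}(y)$. If $|K'\cap B_r(y)|>0$, then every ordinary polynomial $U$ of degree at most $k$ satisfies
\[
\norm{u-U}_{L^p(K')}\gtrsim|K'\cap B_r(y)|^{1/p}.
\]
\end{lemma}
\begin{proof}
If $|U|\le\frac12$ on $K'$, then the error is at least $\frac12$ on $K'\cap B_r(y)$. Otherwise, choose $z\in K'$ with $|z-y|=10r$, and put $K''=z+(K'-z)/4$. Then $K''\subset K'\cap B_{5r}(z)$, so $u=0$ on $K''$. John's lemma and the equivalence of norms on polynomials give
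\[
\frac12<\sup_{K'}|U|\lesssim\frac1{|K''|}\int_{K''}|U| .
\]
Since $|K''|=4^{-n}|K'|$, H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
Let $r=2^{-j}$ satisfy $\epsilon h/2<r\le\epsilon h$, where $\epsilon\le1/20$ is a small constant chosen below. Put $D=120C_3+21$. In a gnomonic chart, take the points
\[
y_i=(iDr,100r,0,\dots,0),\qquad0\le i\le1/(Dr),
\]
and define $u_j=(1+|z|^2)^{-k/2}\sum_i\chi(|z-y_i|/r)$. Then
\begin{equation}\label{eq:bumpnorm}
\norm{u_j}_{W^{s,q}}\lesssim r^{-s+(n-1)/q}.
\end{equation}
All balls $B_{10r}(y_i)$ lie in $|z|^2\le2$, where geodesic distances lie between one third of and the full Euclidean distance.

Consider any untangled transported mesh, and call an element \emph{short} if its diameter is at most $20r$. By Lemma~\ref{lem:antipodal}, all exceptional vertices lie within $2\tau$ of each other. The short elements with an exceptional vertex thus lie in a set of geodesic diameter $3\tau$. At least half of the balls $B_r(y_i)$ miss this set. We call these balls \emph{good}. Their total volume is $\gtrsim r^{n-1}$.

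A line parallel to the first axis is part of a great circle $\gamma$. For each good ball in which the line meets a short element, Lemma~\ref{lem:short} gives an arc of length $40C_3r$ and $\nu_\gamma$-mass at least $c_3h$. These arcs are disjoint by the choice of $D$, so there are at most $2\pi/(c_3h)$ of them. By Fubini's theorem, short elements cover a volume
\[
\lesssim r^{n-1}\cdot r/h\le\epsilon r^{n-1}
\]
of the good balls. Fix $\epsilon$ so small that the other elements cover a volume $\gtrsim r^{n-1}$.

If an element $K$ is not short and meets $B_r(y_i)$, it cannot be contained in $B_{10r}(y_i)$. So $K'=K\cap B_{10r}(y_i)$ is convex and meets the boundary of that ball. These sets have disjoint interiors as $K$ and $i$ vary. After dividing by the weight $(1+|z|^2)^{-k/2}$, we apply Lemma~\ref{lem:long} and sum to get
\[
\norm{u_j-v}_{L^p(\bigcup_iB_{10r}(y_i))}\gtrsim r^{(n-1)/p}.
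\]
With~\eqref{eq:bumpnorm}, this proves the claim for $u=u_j/\norm{u_j}_{W^{s,q}}$.

Finally, the balls $B_{10r}(y_i)$ lie in the slab $90r\le z_2\le110r$, on which every $u_{j'}$ with $j'\ne j$ vanishes. Hence $u=\sum_{j\ge j_0}j^{-2}u_j/\norm{u_j}_{W^{s,q}}$, with $j_0$ a large constant, proves the last statement.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Regional refinement}
Let $\ell=a+\frac14d(\cdot,B(y,\rho))$ with $0<a\le\rho\le\frac12$. Testing a balanced measure against $\sqrt{|x-y|^2+t^2}$ shows that it gives mass $\lesssim t$ to $B(y,t)$. Summing over dyadic annuli bounds $\Lambda(\ell)$ from above, and a great circle through $y$ bounds it from below. The result is
\[
\Lambda(\ell)\asymp\rho/a+\log(1/\rho).
\]
When $\rho/a\ge\log(1/\rho)$, optimal transport needs $\asymp(\rho/a)^n$ cells. Any mesh needs this many to cover the cap.

\subsection{Refinement along the equator}
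Let $\ell=a+\frac14d(\cdot,\Gamma)$, where $\Gamma$ is the equator of $\mathbb{S}^2$. Taking $\psi=0$ in~\eqref{eq:Lambda} and arclength on $\Gamma$ in Lemma~\ref{lem:dual} gives $\Lambda(\ell)=1/a$. Optimal transport therefore needs $\asymp a^{-2}$ cells, as many as a uniform mesh, although $\int\ell^{-2}\asymp a^{-1}$. For transported meshes, this makes precise the remark in~\cite{Weller} that redistribution cannot add points around the equator.

\subsection{Fronts}
Features that vary only across a hypersurface are more favorable. Let $\Gamma=\{\varrho=0\}$, where $\varrho$ is smooth and $\nabla\varrho\ne0$ on $\Gamma$. Constants may now depend on $\varrho$. Put $\psi=aW(\varrho)$, with $W(t)=\sqrt{t^2+H^2}$ and $a$ a small constant. Then
\[
D^2\psi=a\left(W''\nabla\varrho\otimes\nabla\varrho+W'D^2\varrho\right)\ge-g/8 .
\]
Since $|W'''|\le3W''/H$ and $W''\le1/H$, the Harnack condition holds at a scale $\asymp H$. If $H$ is a large multiple of $h$, the mesh is untangled by Corollary~\ref{cor:small}.

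Within $\bO(h)$ of $\Gamma$, the bound $\omega(e)\lesssim h$ gives $|\nabla\varrho\cdot e|\lesssim h^2$ on $E_x$. The elements that meet $\Gamma$ thus lie in $\{|\varrho|\lesssim h^2\}$. A function that is smooth up to $\Gamma$ from both sides, and jumps across it, is interpolated with $L^p$ error $\bO(h^{2/p})$. The corresponding bound on the base mesh is $\bO(h^{1/p})$.

\section{Conclusion}\label{sec:conclusion}

We have given a discrete non-tangling guarantee for optimal transport meshes on the sphere, a characterization of the sizing functions they can resolve, and their exact approximation rate on Sobolev classes. Both their strength and their limitation come from the convexity of the potential. After filtering, convexity keeps arbitrarily thin elements from inverting. It also limits the amount of refinement along each great circle, so that no monitor function can match local refinement on $W^{s,q}$ when $q<p$.

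Some questions remain. We do not know whether the extra hypothesis in Theorem~\ref{thm:resolution}(c) can be removed, and we do not claim that the exponent $1/6$ in Theorem~\ref{thm:tangle}(a) is optimal. The analysis also takes the filter and the vertex positions to be computed exactly, and we have not tested the constructions numerically.

\end{document}
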